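\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\lp}{\mathsf{L}}
\newcommand{\rp}{\mathsf{R}}
\newcommand{\Mk}{\mathsf{M}_k}
\newcommand{\Pk}{\mathsf{P}_k}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}

\title{Star-free expressions and separation for dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boja\'nczyk characterized separator logic on graphs of bounded pathwidth by an aperiodicity condition, and deduced that definability in this logic is decidable. We strengthen his theorem in two directions.
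\begin{enumerate}
\item \emph{Dense graphs.} We pass from bounded pathwidth to bounded linear cliquewidth. The logic becomes low rank MSO, which agrees with separator logic on sparse graphs. We characterize it by star-free expressions and by an aperiodicity condition.
\item \emph{Separation.} We give an algorithm that inputs $k$ and two sentences of counting MSO, and decides if some sentence of low rank MSO separates them on graphs of linear rank-width at most $k$.
\end{enumerate}
The same proof solves definability and separation on bounded pathwidth, both for separator logic and for disjoint-paths logic. We also show that separator logic defines ``pathwidth at most $k$'' for every $k$, which refutes a conjecture of Boja\'nczyk.
\end{abstract}

\section{Introduction}
There are two classical ways of testing how well a logic on words is understood. The \emph{definability problem} asks if a given regular language can be defined in the logic. The \emph{separation problem} asks, given two regular languages, if some definable language contains the first and avoids the second. Definability is the special case where the two languages are complementary. For first-order logic with order, definability was solved by Sch\"utzenberger~\cite{Sch} and McNaughton and Papert~\cite{MP}. Separation was solved by Henckell~\cite{Hen}, in an algebraic form that was later connected to languages by Almeida~\cite{Alm}; see also~\cite{PZ16}.

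Boja\'nczyk~\cite{Boj} carried the first of these results over to graphs. His logic is \emph{separator logic}, introduced independently in~\cite{SSV}, which extends first-order logic by connectivity tests that avoid a fixed number of vertices. He showed that it is equivalent to a kind of star-free expression. He also showed that, on graphs of bounded pathwidth, it defines exactly the recognizable languages that are ``aperiodic modulo reachability''. His open questions include finding a counterpart for cliquewidth, and characterizing the disjoint-paths logic of~\cite{SSV}. Since then, Boja\'nczyk, Pilipczuk, Przybyszewski, Soko{\l}owski and Stamoulis~\cite{LR} have proposed a dense counterpart of separator logic, called \emph{low rank MSO}. As far as we know, the algebraic characterization has not been extended to either logic, and separation has not been solved for any of the three. The following table shows what this paper adds.
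\begin{center}
\begin{tabular}{ll|cc}
structures & logic & definability & separation\\ \hline
words & first-order logic & \cite{Sch,MP} & \cite{Hen,Alm}\\
bounded pathwidth & separator logic & \cite{Boj} & this paper\\
bounded pathwidth & disjoint-paths logic & this paper & this paper\\
bounded linear cliquewidth & low rank MSO & this paper & this paper
\end{tabular}
\end{center}
The last row is our main result, Theorem~\ref{thm:main}. Its proof has to overcome two obstacles.

The first is that monoids of graphs are not free. For words, aperiodicity relative to a homomorphism goes back to Straubing~\cite{Str}, and the corresponding separation problem was solved by Place and Zeitoun~\cite{PZ19}. Our criterion is the analogue of theirs and of Henckell's. Their construction, however, parses a word uniquely from left to right, and a graph has no preferred decomposition to parse. We give a different proof of Henckell's theorem, which only asks whether some factorization of a given kind exists. It works in every finitely generated monoid that has a size function.

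The second obstacle is that a formula which cuts a graph of width $k$ into two factors may produce factors of larger width, and these lie outside the monoid. We deal with this by showing that the width can itself be defined in the logic. For pathwidth and separator logic, this was conjectured in~\cite[Section 3.1]{Boj} to be impossible for all but finitely many $k$.

We do not treat bounded treewidth or bounded cliquewidth. As pointed out in~\cite{Boj}, that would require a characterization of first-order logic on trees.

\section{Low rank MSO and star-free languages}
This section presents the logic and the expressions, and proves that they agree on all graphs. Graphs are finite, simple and undirected. Matrices are over the two-element field.

\subsection{Low rank MSO}
For disjoint sets $X,Y$ of vertices in a graph $G$, we write $G[X,Y]$ for the adjacency matrix with rows $X$ and columns $Y$. The \emph{rank} $\rk(X)$ is the rank of $G[X,V\setminus X]$, where $V$ is the set of all vertices. Adding or removing a vertex changes the rank by at most one. The condition $\rk(X)\le r$ is first-order, since it says that all minors of size $r+1$ vanish. Rank is submodular~\cite{OS}:
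\[
\rk(X\cap Y)+\rk(X\cup Y)\le \rk(X)+\rk(Y).
\]
\emph{Low rank MSO}~\cite{LR} extends first-order logic on graphs by quantifiers $\exists X{:}r$, for $r\in\{0,1,\ldots\}$, which range over vertex sets of rank at most $r$.

We will compare it with two other extensions of first-order logic. \emph{Separator logic} has predicates saying that $x$ and $y$ are connected once $z_1,\ldots,z_n$ are deleted. \emph{Flip-connectivity logic} has a predicate with arguments $x,y,z_1,\ldots,z_n$ for every symmetric relation on atomic types of $(n+1)$-tuples. To evaluate it, toggle the adjacency of all distinct vertices $p,q$ for which the atomic types of $(p,\bar z)$ and $(q,\bar z)$ are related, and test if $x$ and $y$ are then connected.

\begin{theorem}[\cite{LR}]\label{thm:cited}
Let $\varphi$ be a formula of low rank MSO, possibly with free variables.
\begin{enumerate}
\item For every $t$, some formula of separator logic is equivalent to $\varphi$ on all graphs without a $K_{t,t}$ subgraph.
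\item On every graph class of bounded VC dimension, some formula of flip-connectivity logic is equivalent to $\varphi$.
\end{enumerate}
\end{theorem}

\subsection{Star-free expressions for dense graphs}
Our expressions use a linear version of the rank-width operations of Courcelle and Kant\'e~\cite{CK}.

\begin{definition}[Context]
A \emph{context} of sort $(i,j)$ is a graph with a tuple $\lp$ of $i$ \emph{left ports} and a tuple $\rp$ of $j$ \emph{right ports}. All ports are distinct, each of $\lp$ and $\rp$ is an independent set, and
\[
\rk(\lp)=i,\qquad \rk(\rp)=j.
\]
The other vertices are called \emph{inner}. The \emph{port matrix} of a context $w$ is $w[\lp,\rp]$. A \emph{cut} is a set of vertices that contains all left ports and no right port.
\end{definition}

Contexts are taken up to isomorphism, and those of sort $(0,0)$ are just graphs. Let $u$ and $v$ have sorts $(h,i)$ and $(i,j)$. Let $X$ be the vertices of $u$ other than its right ports, let $Y$ be the vertices of $v$ other than its left ports, and put
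\[
P=u[X,\rp],\qquad Q=v[\lp,Y].
\]
The \emph{composition} $uv$ consists of the subgraphs induced by $X$ and $Y$, joined according to the matrix $PQ$. It has the left ports of $u$ and the right ports of $v$.

\begin{lemma}\label{lem:cuts}
Composition produces contexts and is associative. Furthermore:
\begin{enumerate}
\item In $uv$, the set $X$ is a cut of rank $i$. A cut $Z\subseteq X$ has the same rank in $uv$ as in $u$. A cut $Z\supseteq X$ has the same rank in $uv$ as $\lp\cup(Z\setminus X)$ has in $v$.
\item Let $X$ be a cut of rank $i$ in a context $w$, with complement $Y$. Every equality $w[X,Y]=PQ$, where $P$ has $i$ columns, comes from a factorization $w=uv$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rank conditions at the middle ports say that $P$ has independent columns and $Q$ has independent rows. Together they are equivalent to $PQ$ having rank $i$. In particular they hold in item~2, where we build $u$ and $v$ by attaching new ports to $X$ and $Y$ according to $P$ and $Q$.

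For $Z\subseteq X$, let $P_Z$ be the rows of $P$ indexed by $Z$. The ranks of $Z$ in $u$ and in $uv$ are those of the matrices
\[
\bigl(\,u[Z,X\setminus Z]\ \big|\ P_Z\,\bigr)\qquad\text{and}\qquad \bigl(\,u[Z,X\setminus Z]\ \big|\ P_ZQ\,\bigr).
\]
They are equal because $Q$ has independent rows. The argument for $v$ is symmetric. Applied to the least and greatest cuts, this shows that the rank conditions at the outer ports hold in $uv$ if and only if they hold in $u$ and $v$.

For associativity, note that in both bracketings of $uvw$ the outer factors are joined by the matrix $PTQ$. Here $P$ comes from $u$, $Q$ comes from $w$, and $T$ is the port matrix of $v$. Edges between adjacent factors do not depend on the bracketing either.
\end{proof}

\begin{definition}[Star-free language]
A set of contexts of one sort is \emph{star-free} if it can be obtained by composition and Boolean operations from finite sets and from the sets ``the $s$-th left port is adjacent to the $t$-th right port''. Complements are taken within a sort, and subexpressions may have any sorts.
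\end{definition}

\begin{remark}
The rank conditions matter. Without them, a context of sort $(0,1)$ would be a graph with an arbitrary marked subset, and composing it with a single isolated left port would erase the marks. This is unrestricted set quantification.
\end{remark}

\subsection{Equivalence of the two formalisms}
A formula speaks about a context by using one constant for each port. Until Section~\ref{sec:pathwidth}, \emph{definable} means definable in low rank MSO.

\begin{theorem}\label{thm:starfree}
A set of contexts of one sort is star-free if and only if it is definable.
\end{theorem}

\subsubsection{From expressions to logic}
The basic languages are first-order, so we only need to express that $w=uv$ for some $u\in K$ and $v\in K'$, where $K$ and $K'$ are definable. Let $i$ be the number of middle ports.

The formula first guesses the cut $X$, of rank $i$; let $Y$ be its complement. Since $Q$ has a right inverse, each column of $P$ lies in the column space of $w[X,Y]$, and is thus a sum of at most $i$ columns of that matrix. The same holds for the rows of $Q$. Hence $P$ and $Q$ can be guessed using boundedly many vertices and a finite disjunction. The equality $w[X,Y]=PQ$ is then a first-order condition. By Lemma~\ref{lem:cuts}, the successful guesses describe exactly the factorizations of $w$.

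It remains to evaluate a formula in $u$, the case of $v$ being symmetric. The context $u$ consists of $X$ and $i$ extra vertices, which are handled by case distinction. If $Z$ has rank at most $r$ in $u$, then $Z\cap X$ has rank at most $r+i$ in $w$. So $\exists Z{:}r$ is simulated by a quantifier of rank $r+i$, followed by a first-order test of the rank in $u$.

\subsubsection{From logic to expressions}
Consider first-order sentences first. We use induction on quantifier rank, for all sorts at once. Quantifier-free sentences only test the port matrix. In $\exists x\,\varphi(x)$, the case where $x$ is a port follows from the induction assumption. If $x$ is inner, then we factorize along the cut $\lp\cup\{x\}$. This case is therefore described by
\[
\bigcup_u\ \{u\}\cdot\{v: uv\models\varphi(\text{the inner vertex of }u)\},
\]
where $u$ ranges over the finitely many contexts with one inner vertex and the given number of left ports. For fixed $u$, the context $uv$ arises from $v$ by replacing the left ports with a fixed set of vertices, whose neighborhoods have quantifier-free definitions. So the condition on $v$ is first-order of the same quantifier rank as $\varphi$, and the induction assumption applies.

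We now add set quantifiers. Formulas of \emph{level} $0$ are the first-order formulas whose free variables are set variables. Formulas of level $s+1$ are the Boolean combinations of formulas $\theta$ and $\exists Z{:}r\ \theta$, with $\theta$ of level $s$. Singletons have rank at most one, so every sentence is equivalent to a sentence of some level.

\begin{claim}
Fix the sorts of $u$ and $v$. For every formula $\theta(\bar Z)$ of level $s$ there are finitely many pairs $(\varphi_t,\psi_t)$ of formulas of level $s$ such that
\[
uv\models\theta(\bar Z)\quad\Longleftrightarrow\quad
u\models\varphi_t(\bar Z\cap X)\text{ and }v\models\psi_t(\bar Z\cap Y)\text{ for some }t.
\]
\end{claim}
\begin{proof}
Composition is a disjoint union followed by a quantifier-free interpretation, so level $0$ is the Feferman--Vaught theorem~\cite{Mak}. Finite unions of rectangles are closed under Boolean operations. For $\exists Z{:}r\ \theta$, take the pairs for $\theta\wedge\rk(Z)\le r$. In each coordinate, quantify existentially over sets $Z$ that contain none of the $i$ middle ports and have rank at most $r+i$. No witness is lost, because a set of rank at most $r$ in $uv$ restricts to sets of rank at most $r+i$ in $u$ and in $v$.
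\end{proof}

We finish by induction on the level. In a sentence $\exists Z{:}r\ \theta$, the set $Z$ is determined by the ports that it contains and by the cut $X=(Z\setminus\rp)\cup\lp$, whose rank is bounded. The sentence is thus a finite disjunction of statements ``some cut $X$ of rank $i$ satisfies $\theta'(X)$'', where $\theta'$ has the level of $\theta$. By Lemma~\ref{lem:cuts} and the claim, such a statement defines a finite union of languages $KK'$, with $K$ and $K'$ defined at that level. These are star-free by the induction assumption. This proves Theorem~\ref{thm:starfree}.

\section{Bounded linear cliquewidth, aperiodicity and separation}\label{sec:main}
We now restrict the width, and determine which recognizable languages can be defined, or separated, by the formalisms of the previous section.

\paragraph*{Monoids.}
A homomorphism \emph{recognizes} the inverse images of subsets of its target. It \emph{refines} another homomorphism if the latter factors through it. A monoid element $a$ is \emph{idempotent} if $aa=a$, and \emph{aperiodic} if $a^n=a^{n+1}$ for some $n\ge1$. Let $\alpha$ and $\beta$ be homomorphisms from the same monoid into finite monoids. Following~\cite{Boj}, we call $\alpha$ \emph{aperiodic modulo $\beta$} if every $w$ satisfies
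\[
\beta(w)\text{ is idempotent}\quad\Longrightarrow\quad\alpha(w)\text{ is aperiodic}.
\]

\subsection{Width and contexts}
A context has \emph{width at most $k$} if one can go from the cut $\lp$ to the cut $V\setminus\rp$, adding one vertex at a time, so that all cuts on the way (including these two) have rank at most $k$. For graphs this is \emph{linear rank-width}. It is well known to be bounded on the same classes as linear cliquewidth, and we use it as the parameter.

Let $\Mk$ consist of the contexts of width at most $k$, a new identity $1$, and a zero $0$ which is the product of contexts whose sorts do not match. By Lemma~\ref{lem:cuts}, this is a monoid, and it is generated by $0$ and its finitely many contexts with at most one inner vertex. We call a subset of $\Mk$ definable if, for each sort, its contexts of that sort form a definable set.

We write CMSO for monadic second-order logic over vertices with modulo counting. The following fact is standard~\cite{CE,Mak}. Map a context to its sort and to the set of CMSO sentences true in it, with quantifier rank and moduli at most $q$. This map, extended by separate values for $0$ and $1$, is a homomorphism from $\Mk$ onto a finite monoid.

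Our first task is to show that $\Mk$ is itself definable. The uncrossing step below is a familiar tool for linear layouts, see e.g.~\cite{Nag}. Its role here is to turn the existence of a long chain into a universal statement.

\begin{lemma}[Chain Lemma]\label{lem:chain}
Suppose that every graph, possibly with distinguished vertices, is equipped with a submodular function $f$ from vertex sets to natural numbers. Assume that $\rk(Z)\le f(Z)$ for all $Z$, and that ``$f(Z)\le j$'' is definable for each $j$. Fix $k$, and call a pair $X\subseteq Y$ \emph{passable} if one can go from $X$ to $Y$, adding one vertex at a time, so that $f\le k$ holds throughout. Then passability is definable.
\end{lemma}
\begin{proof}
By downward induction on $j\in\{0,\ldots,k+1\}$, we write a formula $\pi_j(X,Y)$ that is correct whenever all sets $Z$ with $X\subseteq Z\subseteq Y$ satisfy $f(Z)\ge j$. The formula $\pi_{k+1}$ is ``false'', and $\pi_0$ proves the lemma.

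Let $j\le k$. The formula $\pi_j$ first checks that $f(X),f(Y)\le k$. Call a set $Z$ between $X$ and $Y$ \emph{tight} if $f(Z)=j$ or $Z\in\{X,Y\}$. Two tight sets $X'\subsetneq Y'$ are \emph{consecutive} if no tight set lies strictly between them. We claim that
\[
(X,Y)\text{ is passable}\quad\Longleftrightarrow\quad\text{every consecutive pair is passable}.
\]
For the right-to-left implication, follow a maximal chain of tight sets. For the converse, take a chain witnessing that $(X,Y)$ is passable, and a consecutive pair $(X',Y')$. If $Y'\neq Y$, then $f(Y')=j$, and every $Z$ in the chain satisfies
\[
f(Z\cap Y')\le f(Z)+f(Y')-f(Z\cup Y')\le f(Z).
\]
Intersecting the chain with $Y'$ thus shows that $(X,Y')$ is passable. If $X'\ne X$, then $f(Z\cup X')\le f(Z)$ holds in the same way for all $Z$ in the new chain. So $(X',Y')$ is passable.

A consecutive pair is passable if and only if either $|Y'\setminus X'|=1$, or there are distinct $x,y\in Y'\setminus X'$ such that $(X'\cup\{x\},Y'\setminus\{y\})$ is passable. No set in the latter interval is tight, so $\pi_{j+1}$ is correct for it. Finally, tight sets have rank at most $k$, so the logic can quantify over them.
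\end{proof}

Taking $f=\rk$ gives the following.

\begin{corollary}\label{cor:width}
For every $k$ and every sort, the set of contexts of width at most $k$ is definable.
\end{corollary}

\subsection{The characterization}
Reachability is replaced by connectivity after flips. The following definition is a variant of the abstraction used by Boja\'nczyk, Grohe and Pilipczuk~\cite{BGP}.

\begin{definition}[Flip homomorphism]
The \emph{signature} of an inner vertex says which left ports and which right ports are its neighbors. For a symmetric relation $\Phi$ on signatures, let $w^\Phi$ be the graph on the inner vertices of $w$ in which adjacency is toggled between distinct vertices with related signatures. Define $\beta(w)$ to consist of the sort of $w$, its port matrix, and, for every $\Phi$, the family
\[
\{\text{the set of signatures occurring in }C\ :\ C\text{ is a connected component of }w^\Phi\}.
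\]
The elements $0$ and $1$ get separate values.
\end{definition}

\begin{lemma}\label{lem:beta}
The map $\beta$ is a homomorphism from $\Mk$ onto a finite monoid, and every set $\beta^{-1}(b)$ is definable.
\end{lemma}
\begin{proof}
We compute $\beta(uv)$ from $\beta(u)$ and $\beta(v)$. Port matrices multiply. Given the port matrices, the signature of a vertex in $uv$ is a function of its signature in its own factor. Hence each $\Phi$ determines relations $\Phi_1,\Phi_2$ such that $(uv)^\Phi$ consists of $u^{\Phi_1}$ and $v^{\Phi_2}$, joined by edges that depend only on signatures.

Form a bipartite graph whose nodes are the signature sets of components of $u^{\Phi_1}$ on one side, and of $v^{\Phi_2}$ on the other. Two nodes are adjacent if they contain signatures that get joined. A component of this graph with at least one edge corresponds to a single component of $(uv)^\Phi$. An isolated node corresponds to one or more components, all with the same signatures. This determines the family for $\Phi$.

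For definability, call a set $C$ of inner vertices closed if no edge of $w^\Phi$ leaves it. Two vertices of a closed set $C$ with equal signatures have the same neighbors outside $C$ in $w$. So closed sets have bounded rank, and the logic can quantify over the minimal nonempty ones, which are the components. Membership in $\Mk$ is tested using Corollary~\ref{cor:width}.
\end{proof}

For separation we use Henckell's closure~\cite{Hen}, taken relative to $\beta$ in the spirit of~\cite{PZ19}. Let $\alpha$ be a homomorphism onto a finite monoid $A$, which refines $\beta$. We can then apply $\beta$ to elements of $A$. Subsets of $A$ form a monoid under $UV=\{ab:a\in U,\ b\in V\}$.

\begin{definition}[Saturation]
The family $\Sat(\alpha)$ is the least family of subsets of $A$ that contains the singletons, is closed under products, and obeys the following rule. If $\Gg\subseteq\Sat(\alpha)$ is a group and $\beta$ is constant on $\bigcup\Gg$, then $\bigcup\Gg\in\Sat(\alpha)$.
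\end{definition}

The identity of $\Gg$ may be any idempotent. Each $U\in\Sat(\alpha)$ is nonempty, and $\beta$ has a single value on it, which we denote by $\beta(U)$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\beta$ be the flip homomorphism on $\Mk$.
\begin{enumerate}
\item A language $L\subseteq\Mk$ is definable if and only if it is recognized by a homomorphism into a finite monoid that is aperiodic modulo $\beta$.
\item Let $L_1,L_2\subseteq\Mk$ be recognized by a homomorphism $\alpha$ onto a finite monoid, which refines $\beta$. Some definable language contains $L_1$ and is disjoint from $L_2$ if and only if no set in $\Sat(\alpha)$ meets both $\alpha(L_1)$ and $\alpha(L_2)$.
\end{enumerate}
\end{theorem}

\begin{example}[Half-graphs]
Let $w$ have a left port $a$, a right port $b$, inner vertices $p,q$, and edges $ab,aq,pq,pb$. Its width is one. The inner vertices of $w^n$ form the half-graph of height $n$, in which $p_s$ is adjacent to $q_t$ when $s\le t$. These graphs have unbounded treewidth. An inspection of the eight flips shows that $\beta(w^n)$ is the same for all $n\ge2$. For any $\alpha$, the values $\alpha(w^n)$ with large $n$ form a group, so the set of these values is in $\Sat(\alpha)$. Multiply it on the left by the image of $w$ with $a$ deleted, and on the right by the image of $w$ with $b$ deleted. The theorem shows that low rank MSO cannot separate half-graphs of even height from those of odd height.
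\end{example}

\begin{corollary}\label{cor:decide}
Given $k$ and CMSO sentences $\varphi_1,\varphi_2$, one can decide if there is a sentence $\psi$ of low rank MSO such that $\varphi_1\Rightarrow\psi$ and $\psi\Rightarrow\neg\varphi_2$ hold in all graphs of linear rank-width at most $k$.
\end{corollary}
\begin{proof}
Let $\alpha$ map a context to its value under $\beta$ and its CMSO type, for $q$ large enough to cover both sentences. The value $\alpha(w)$ can be computed from $w$. We compute the image of $\alpha$ by repeatedly multiplying by generators, keeping one representative for each value. The representatives give the multiplication table, and tell us which values come from graphs satisfying $\varphi_1$ or $\varphi_2$. We then compute $\Sat(\alpha)$ and apply the theorem. By Corollary~\ref{cor:width}, it makes no difference whether $\psi$ is required to check the width.
\end{proof}

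Taking $\varphi_1=\chi\wedge\varphi$ and $\varphi_2=\chi\wedge\neg\varphi$, we can decide if $\varphi$ is definable relative to any CMSO-definable class $\chi$ of graphs of width at most $k$.

The proof of Theorem~\ref{thm:main} uses only three properties of the monoid $M=\Mk$, the homomorphism $\beta$, and the family of definable languages.
\begin{itemize}
\item[(A)] $M$ is finitely generated. It has a \emph{size} function into $\{0,1,\ldots,\infty\}$ such that $|1|=0$, $|uv|\ge|u|+|v|$, and only finitely many elements have size $0$ or $\infty$.
\item[(B)] The definable languages include the finite sets and the sets $\beta^{-1}(b)$. They are closed under products and under Boolean operations relative to $M$.
\item[(C)] Every definable language is recognized by a homomorphism into a finite monoid that is aperiodic modulo $\beta$.
\end{itemize}
For (A), the size of a context is its number of inner vertices, and $|0|=\infty$. Property (B) follows from Theorem~\ref{thm:starfree}, Corollary~\ref{cor:width} and Lemma~\ref{lem:beta}. We prove (C) next.

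\subsection{From logic to aperiodicity}
\begin{lemma}\label{lem:replace}
Let $x,y,y',z$ be contexts such that $xyz$ is defined and $\beta(y)=\beta(y')$. Let $O$ be the vertices of $xyz$ that come from $x$ or $z$. An atomic formula of flip-connectivity logic with arguments in $O$ has the same truth value in $xyz$ and in $xy'z$.
\end{lemma}
\begin{proof}
The graph induced on $O$ depends on $y$ only through its port matrix. The neighbors in $O$ of an inner vertex of $y$ are determined by its signature, and hence so is its atomic type over parameters from $O$. The same rules apply to $y'$.

Perform the flip described by a predicate. The two resulting graphs agree on $O$, and outside $O$ they are $y^\Phi$ and $(y')^\Phi$ for one and the same $\Phi$. The vertices of $O$ that are adjacent to a component of $y^\Phi$ are determined by the signature set of that component. Since $y^\Phi$ and $(y')^\Phi$ have the same signature sets, the same pairs from $O$ are connected.
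\end{proof}

\begin{lemma}\label{lem:C}
Property (C) holds.
\end{lemma}
\begin{proof}
The graph underlying a context of width at most $k$ has linear rank-width at most $k$: list the left ports first and the right ports last. Such graphs have bounded VC dimension. Indeed, a set of $2d$ vertices is split in half by some set of rank at most $k$, so neighborhoods leave at most $2\cdot2^{k}\cdot2^{d}$ traces on it. By Theorem~\ref{thm:cited}, a definable language $L$ is therefore described within $\Mk$ by one formula of flip-connectivity logic for each sort.

Suppose that $\beta(w)$ is idempotent, and let $u,v\in\Mk$. We show that the truth of $uw^nv\in L$ does not depend on $n$ for large $n$. This is clear if $w=1$ or $uwv=0$. Otherwise $w$ has some sort $(i,i)$. We may assume that $u$ and $v$ are contexts, since the perfect matching between $i$ left and $i$ right ports acts as an identity.

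Write a vertex of $uw^nv$ as a pair $(p,t)$, where $t\in\{0,\ldots,n+1\}$ is the position of a factor and $p$ is a vertex of that factor. Consider an atomic formula and a tuple of arguments. The copies of $w$ that contain no argument form maximal blocks. By Lemma~\ref{lem:replace}, each block can be replaced by a single copy of $w$. So the truth value depends only on the first coordinates of the arguments, and on the order and successor relations among their positions, $0$ and $n+1$.

It follows that $uw^nv\in L$ is expressed by a fixed first-order sentence over the linear order $\{0,\ldots,n+1\}$. A quantifier over vertices becomes a quantifier over $t$ with a finite case distinction over $p$. Such a sentence has the same truth value in all sufficiently long finite orders.

Let $\eta$ be the syntactic homomorphism of $L$. Its image is finite, because $L$ is CMSO-definable. Hence only finitely many pairs $(u,v)$ need to be considered above, and $\eta(w^n)=\eta(w^{n+1})$ for large $n$.
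\end{proof}

For the rest of Section~\ref{sec:main} we use only (A)--(C). Fix a homomorphism $\alpha$ from $M$ onto a finite monoid, which refines $\beta$, and write $S$ for the finite monoid $\Sat(\alpha)$.

\begin{lemma}\label{lem:sound}
Let $\eta$ be aperiodic modulo $\beta$. Every $U\in S$ satisfies $U\subseteq\alpha(\eta^{-1}(c))$ for some $c$.
\end{lemma}
\begin{proof}
The property holds for singletons and is preserved by products. Suppose that it holds for all members of a group $\Gg$, and that $\beta$ is constant on $\bigcup\Gg$. This constant value is necessarily idempotent. The pairs $(U,c)$ with $U\in\Gg$ and $U\subseteq\alpha(\eta^{-1}(c))$ form a finite semigroup $R$, which projects onto $\Gg$.

Let $e$ be an idempotent in the minimal ideal of $R$, so that $eRe$ is a group. This group still projects onto $\Gg$, because the first coordinate of $e$ is the identity of $\Gg$. Its second projection is a group of elements $\eta(w)$ with $\beta(w)$ idempotent. These elements are aperiodic, so that group is a singleton $\{c\}$. Hence $\bigcup\Gg\subseteq\alpha(\eta^{-1}(c))$.
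\end{proof}

\subsection{From saturation to logic}
A \emph{certificate} is a pair $(K,U)$, where $K\subseteq M$ is definable, $U\in S$, and $\alpha(K)\subseteq U$. We call $K$ its language and $U$ its label. By (B), the coordinatewise product of two certificates is a certificate. A subset of $M$, definable or not, is \emph{covered} if it is contained in the union of the languages of finitely many certificates. Finite sets are covered, and covered sets are closed under subsets, finite unions and products.

\begin{lemma}[Covering Lemma]\label{lem:cover}
The whole monoid $M$ is covered.
\end{lemma}

We first explain how this gives the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with item~2. Suppose that a definable language separates $L_1$ from $L_2$, and let $\eta$ recognize it as in (C). If some $U\in S$ met both $\alpha(L_1)$ and $\alpha(L_2)$, then Lemma~\ref{lem:sound} would give elements of $L_1$ and $L_2$ with the same image under $\eta$, which is impossible. Conversely, suppose that there is no such $U$. Cover $M$ by finitely many certificates, and take the union of those languages whose label meets $\alpha(L_1)$. This union is definable, contains $L_1$, and avoids $L_2$.

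In item~1, one implication is (C). For the other, pair the given homomorphism with $\beta$ and restrict to the image. The resulting $\alpha$ is still aperiodic modulo $\beta$. A group of singletons on which $\beta$ is constant is then trivial, so $\Sat(\alpha)$ contains only singletons. By item~2, $L$ can be separated from its complement, which means that it is definable.
\end{proof}

\paragraph*{Green's relations.}
Two elements of $S$ are \emph{prefix}, \emph{suffix} or \emph{infix equivalent} if they generate the same right, left or two-sided ideal, respectively. An \emph{$\Hh$-class} is a nonempty intersection of a prefix class with a suffix class. We use the following standard facts about finite monoids~\cite{Pin}.
\begin{itemize}
\item[(G1)] If $UV$ is infix equivalent to $U$, then it is prefix equivalent to $U$. If it is infix equivalent to $V$, then it is suffix equivalent to $V$.
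\item[(G2)] If an infix class contains $U$, $V$ and $UV$, then it contains an idempotent. If an infix class contains an idempotent, then so does each suffix class inside it.
\item[(G3)] The $\Hh$-class of an idempotent $E$ is a group. If $W$ is suffix equivalent to $E$, then $WE=W$, and $V\mapsto WV$ is a bijection from this group to the $\Hh$-class of $W$.
\end{itemize}
We need two consequences.

\begin{claim}\label{claim:smooth}
If $U_1,\ldots,U_n$ and all products $U_iU_{i+1}$ lie in one infix class, then so does $U_1\cdots U_n$.
\end{claim}
\begin{proof}
If $U_1\cdots U_i$ is suffix equivalent to $U_i$, then $U_1\cdots U_{i+1}$ is suffix equivalent to $U_iU_{i+1}$, and hence to $U_{i+1}$ by (G1). The claim follows by induction.
\end{proof}

\begin{claim}\label{claim:union}
Let $H$ be an $\Hh$-class of $S$ whose infix class contains an idempotent. If $H_b=\{W\in H:\beta(W)=b\}$ is nonempty, then $\bigcup H_b\in S$.
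\end{claim}
\begin{proof}
Take $W\in H_b$ and an idempotent $E=W'W$ that is suffix equivalent to $W$. Let $V$ be in the $\Hh$-class of $E$. If $\beta(V)=\beta(E)$, then $\beta(WV)=\beta(WE)=b$. Conversely, if $\beta(WV)=\beta(W)$, then multiplying on the left by $\beta(W')$ gives $\beta(V)=\beta(E)$. By (G3), $H_b=\{WV:V\in\Gg\}$, where $\Gg$ is the subgroup of those $V$ that satisfy $\beta(V)=\beta(E)$. Therefore $\bigcup H_b=W\cdot\bigcup\Gg\in S$.
\end{proof}

\subsubsection{The induction}
For a two-sided ideal $I\subseteq S$, call a set \emph{$I$-covered} if it is covered by certificates with labels in $I$. We write $F^+$ for the set of nonempty products of elements of $F$. Consider the statement
\begin{equation}\label{eq:inv}
M=C\cup F^+\quad\text{for some covered set $C$ and some $I$-covered set $F$.}
\end{equation}
For $I=S$ it holds, with $C=\{1\}$ and $F$ a finite set of generators. For $I=\emptyset$ it is the Covering Lemma. Suppose that it holds for a nonempty ideal $I$. Choose an infix class $J\subseteq I$ whose generated ideal is maximal among such classes. Then $I'=I\setminus J$ is an ideal, and it is enough to prove~\eqref{eq:inv} for $I'$.

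Fix a finite set $\Gamma$ of certificates that witnesses~\eqref{eq:inv} for $I$. Among the products of one, two or three certificates from $\Gamma$, keep those with label in $I'$, and let $D$ be the union of their languages. This set is definable and $I'$-covered. Let
\[
N=M\setminus MDM
\]
be the set of elements that have no infix in $D$. It is definable by (B). We treat $N$ and its complement in turn.

\subsubsection{Elements with no infix in $D$}
Membership in $N$ constrains all factorizations of an element at once. This is why we never have to choose between them.

\begin{lemma}\label{lem:N}
The set $N$ is covered.
\end{lemma}
\begin{proof}
We start with an observation. Let $w=w_1\cdots w_n\in N$, where each $w_i$ lies in the language of a certificate from $\Gamma$ with label $U_i\in I$. All $U_i$ and all $U_iU_{i+1}$ belong to $I$. None of them belongs to $I'$, since $w$ has no infix in $D$. So they belong to $J$, and Claim~\ref{claim:smooth} gives $U_1\cdots U_n\in J$.

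The set $C\cup F$ is covered. Every other element of $N$ is a product of at least two elements of $F$. If there is such an element, then $J$ contains an idempotent, by the observation and (G2). Moreover, each such element belongs to one of the finitely many definable languages
\[
K^\star=N\ \cap\ KMK'\ \cap\ \beta^{-1}(b),
\]
where $(K,U),(K',U')\in\Gamma$ and $U,U'\in J$. It remains to find a label for each nonempty $K^\star$.

Let $w\in K^\star$, say $w=xyz$ with $x\in K$ and $z\in K'$. We claim that
\[
\alpha(w)\in UVU'\in J\qquad\text{for some }V\in S.
\]
Apply~\eqref{eq:inv} to $y$. If $y\in F^+$, then the claim follows from the observation. If $y\in C$, let $V$ be the label of a certificate from $\Gamma$ whose language contains $y$. Then $UVU'$ is in $I$, and it is not in $I'$ because $w\notin D$.

By (G1), $UVU'$ lies in the intersection $H$ of the prefix class of $U$ and the suffix class of $U'$. This $\Hh$-class does not depend on $w$. Also $\beta(UVU')=\beta(w)=b$. Thus $\alpha(K^\star)\subseteq\bigcup H_b$, and this union is in $S$ by Claim~\ref{claim:union}.
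\end{proof}

\subsubsection{Elements with an infix in $D$}
Call an element of $M$ \emph{big} if it is in $MDM$ and has nonzero size. Big elements form an ideal. The set $N_0$ of the remaining elements is covered, by Lemma~\ref{lem:N} and (A). Let $N_1$ be the set of elements that are not products of two big elements. Every infix of an element of $N_1$ is again in $N_1$.

We show that $N_1$ is covered. Let $\Sigma$ be a finite set of generators. Write a big element $w\in N_1$ as a word over $\Sigma$, and take the shortest big prefix of this word, which is nonempty because $|1|=0$. This gives $w=xgy$, where $g\in\Sigma$, $xg$ is big, and $x$ is not. Since $w\in N_1$, the element $y$ is not big either. Hence
\[
N_1\subseteq N_0\cup N_0\Sigma N_0.
\]

Let $F'$ be the set of big elements of $N_1$. Each of them has the form $xdy$ with $d\in D$, and here $x,y\in N_1$ by closure under infixes. So $F'\subseteq N_1DN_1$. Since $D$ is $I'$-covered and $I'$ is an ideal, $F'$ is $I'$-covered.

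Finally, every big element of finite size belongs to $(F')^+$. This follows by induction on size, since such an element is either in $F'$ or is a product of two big elements of smaller size. Therefore
\[
M=\bigl(N_0\cup\{w:|w|=\infty\}\bigr)\ \cup\ (F')^+,
\]
and the first set is covered by (A). This is~\eqref{eq:inv} for $I'$, and it completes the proof of the Covering Lemma and of Theorem~\ref{thm:main}.

\section{Bounded pathwidth}\label{sec:pathwidth}
We now return to the setting of~\cite{Boj}, and verify (A)--(C) for separator logic and for disjoint-paths logic.

\subsection{Defining pathwidth}
A \emph{sparse context} of sort $(i,j)$ is a graph with a tuple $\lp$ of $i$ distinct left ports and a tuple $\rp$ of $j$ distinct right ports. The two tuples may overlap. Composition glues the right ports of the first factor to the left ports of the second, and keeps all vertices and edges. A sparse context has \emph{pathwidth at most $k$} if it has a path decomposition with bags of size at most $k+1$, whose first bag contains $\lp$ and whose last bag contains $\rp$.

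Let $\Pk$ be the monoid of these contexts, with $0$ and $1$ added as before. It is a sorted version of the monoid in~\cite{Boj}. Cutting between consecutive bags shows that it is generated by $0$ and the contexts with at most $k+1$ vertices. Property (A) holds, the size being the number of vertices that are not left ports.

\begin{theorem}\label{thm:pathwidth}
For every $k$ and every sort, separator logic defines the sparse contexts of pathwidth at most $k$. In particular, it defines the graphs of pathwidth at most $k$ among all graphs.
\end{theorem}
\begin{proof}
We may assume $|\lp|,|\rp|\le k+1$. Let $\partial X$ be the set of vertices outside $X$ that are left ports or have a neighbor in $X$, and let $f(X)=|\partial X|$. The function $|X\cup\partial X|$ is submodular, and hence so is $f$. Also $\rk(X)\le f(X)$, and $f(X)\le j$ is a first-order condition.

As in Kinnersley's theorem~\cite{Kin}, the pathwidth is at most $k$ if and only if $V\setminus\rp$ has an enumeration $x_1,\ldots,x_n$ such that $f(X_t)\le k$ for all $t\ge1$, where $X_t=\{x_1,\ldots,x_t\}$. Indeed, an enumeration yields the path decomposition
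\[
\lp,\quad\{x_1\}\cup\partial X_1,\quad\ldots,\quad\{x_n\}\cup\partial X_n,\quad\rp.
\]
Conversely, given a decomposition, order $V\setminus\rp$ by last occurrence. A vertex of $\partial X_t$ occurs no later than the last bag containing $x_t$, and also no earlier. So it occurs in that bag, and $f(X_t)\le k$.

The condition thus says that either $V=\rp$ or some pair $(\{x\},V\setminus\rp)$ is passable. By the Chain Lemma, it can be expressed in low rank MSO. By Theorem~\ref{thm:cited}, it can be expressed in separator logic on graphs with no $K_{k+1,k+1}$ subgraph. The absence of this subgraph is first-order and follows from pathwidth at most $k$, so we add it as a conjunct.
\end{proof}

\subsection{Separator logic and disjoint-paths logic}
For a graph $H$ on $\{1,\ldots,n\}$, let $\mathrm{link}_H(x_1,\ldots,x_n)$ say the following. The arguments are distinct, and one can choose a path from $x_s$ to $x_t$ for every edge $st$ of $H$, so that the interiors of the paths avoid each other and all arguments.

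First-order logic with these predicates has the expressive power of the \emph{disjoint-paths logic} of~\cite{SSV}; several paths with the same ends are handled by quantifying over an interior vertex of each. If only graphs $H$ with at most one edge are allowed, then we get separator logic. Fix either logic.

The \emph{pattern} of a set $Z$ of named vertices consists of the subgraph induced by $Z$, and of the allowed graphs $H$ on $Z$ for which $\mathrm{link}_H$ holds. Let $\gamma(w)$ consist of the sort of $w$, the equalities between its ports, and the pattern of its set of ports. Again $0$ and $1$ get separate values. For separator logic, $\gamma$ is the reachability homomorphism of~\cite{Boj}, enriched with the edges between ports.

\begin{theorem}\label{thm:sparse}
For each of the two logics, $\gamma$ is a homomorphism, and Theorem~\ref{thm:main} holds with $\Pk$ and $\gamma$ in place of $\Mk$ and $\beta$. Given $k$ and two CMSO sentences, one can decide if the logic separates them on graphs of pathwidth at most $k$.
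\end{theorem}
\begin{proof}
Patterns have two properties.
\begin{itemize}
\item[(i)] The pattern of $Z$ determines the patterns of its subsets. To see this, cut paths at the vertices of $Z$.
\item[(ii)] Let $G$ be the union of subgraphs $G_1,G_2$ whose common vertices lie in $Z$. Then the patterns of $Z\cap V(G_1)$ in $G_1$ and of $Z\cap V(G_2)$ in $G_2$ determine the pattern of $Z$ in $G$. This is because a path whose interior avoids $Z$ stays in one of the two subgraphs.
\end{itemize}
It follows that $\gamma$ is a homomorphism. It also follows that Lemma~\ref{lem:replace} holds for $\gamma$ and the atomic formulas of our logic: apply (ii) to $y$ and the union of $x$ and $z$, with $Z$ consisting of the arguments and the ports of $y$. Both logics are contained in CMSO, and CMSO types give homomorphisms on $\Pk$ as they do on $\Mk$. Property (C) is now proved as in Lemma~\ref{lem:C}, with each vertex of $uw^nv$ assigned to the first factor that contains it.

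In (B), everything except closure under products is immediate from Theorem~\ref{thm:pathwidth}. For products we adapt the treatment of fusion in~\cite[Section 2.3.2]{Boj}. Let $K,K'$ be defined with quantifier rank $q$. To express $w\in KK'$, guess the tuple $T$ of middle ports, check that it contains $\lp\cap\rp$, and put $Z=\lp\cup T\cup\rp$. A \emph{piece} consists of $Z$, one component of $w-Z$, and the edges incident to that component. A factorization with middle ports $T$ amounts to sending each piece, and each edge inside $Z$, to one or the other factor; an edge inside $T$ may go to both. Whatever goes left must be attached to $Z$ within $\lp\cup T$, and whatever goes right must be attached within $T\cup\rp$.

Consider types of quantifier rank $q$, with constants for $Z$; we may assume $q\ge1$. There are finitely many. By (i) and (ii), Duplicator's strategies in Ehrenfeucht--Fra\"iss\'e games can be combined, so the type of a union along $Z$ is determined by the types of its parts. Moreover, all unions of at least $m=q+|Z|^2$ copies of one piece have the same type. Indeed, Duplicator matches the copies that get pebbled. At least $|Z|^2$ copies remain on each side, and they give $Z$ the same pattern, because a graph on $Z$ has at most $|Z|^2$ edges.

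Consequently, whether $T$ extends to a factorization in $KK'$ depends only on the subgraph induced by $Z$ and on the number of pieces of each type, counted up to $2m$. The logic can express these numbers. A component of $w-Z$ is definable from any of its vertices. To relativize a formula to a piece, it suffices by (i) to consider link predicates whose arguments include $Z$. Each path is then either a single edge, or lies in the piece exactly when one of its interior vertices lies in the component. Both logics can express this by quantifying over that vertex.

This proves (B). The characterization follows from Section~\ref{sec:main}, and the algorithm is the one from Corollary~\ref{cor:decide}.
\end{proof}

For separator logic, item~1 of the characterization is the theorem of~\cite{Boj}, stated for the sorted monoid and obtained without the analysis of bridges. Item~2, and both items for disjoint-paths logic, go beyond it.

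\section{Future work}
Several questions remain.
\begin{enumerate}
\item \textbf{Tree-like widths.} Is separation on bounded treewidth, or on bounded cliquewidth, reducible to first-order separation on trees? As a first step, one could ask if the Chain Lemma has a version for trees, and if separator logic defines treewidth at most $k$.
\item \textbf{Directed graphs.} The Chain Lemma and the Covering Lemma are not specific to undirected graphs. It would be interesting to know which logics with directed reachability satisfy (B) and (C).
\item \textbf{Plain first-order logic.} With the edge relation only, definable languages are not closed under products. So (B) fails, and another method is needed.
\end{enumerate}

\end{document}
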